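\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tK}{\tilde K}
\newcommand{\tx}{\tilde x}
\newcommand{\tw}{\tilde w}
\numberwithin{equation}{section}

\begin{document}

\title{Isometric Deformations of Quad-surfaces with Planar Profile Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quad-surface whose two families of coordinate polygons lie in mutually orthogonal planes is called a T-hedron and is known to be flexible.
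We drop the orthogonality as well as the planarity of one family, and determine all non-degenerate quad-surfaces of this kind that are flexible.
They form four classes: T-hedra, mirror surfaces, and two classes related to Dixon's second mechanism.
In each case the deformation is locally unique, and we describe it explicitly.
The planar polygons stay planar exactly for the first two classes.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{quad-surface} consists of planar quadrilaterals arranged like the cells of a rectangular grid.
It is \emph{flexible} if its dihedral angles can vary while all faces keep their shape.
Flexibility imposes conditions at every interior face, so that large flexible quad-surfaces are hard to find.

One of the oldest families is formed by the T-hedra of Sauer and Graf \cite{SG}.
Izmestiev, Rasoulzadeh and Tervooren \cite{IRT} describe them by three properties: the profile polygons are planar, the trajectory polygons are planar, and the planes of the former are orthogonal to the planes of the latter.
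Their main result \cite[Theorem 3.1]{IRT} is an explicit isometric deformation of an arbitrary T-hedron within the class of T-hedra.
This raises the question of how much of the hypothesis is needed.

Flexible $3\times3$ quad-surfaces, studied by Kokotsakis \cite{Kok}, were classified by Izmestiev \cite{Izm}.
A larger surface without coplanar adjacent faces is flexible as soon as all its $3\times3$ parts are \cite{SBH,INSS}.
However, it is not known in general how these parts can be fitted together; see \cite{HHO,NRKM} for recent constructions.
The closest classification results for arbitrary size are due to Nawratil.
He determined the flexible axial cone-nets, whose profile planes pass through a line, and obtained from them the class of P-hedra \cite{Naw1,Naw2}.
He also determined the translational surfaces that flex within their class \cite{Naw3}.
In isotropic geometry, flexible nets with planar coordinate polygons were studied by Pirahmad, Pottmann and Skopenkov \cite{PPS}.

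In this article we keep only the first of the three properties and obtain a necessary and sufficient condition.
Theorem \ref{thm:Main} says that \emph{a non-degenerate quad-surface of any size with planar profile polygons is flexible if and only if it is a T-hedron, a mirror surface, a D-hedron, or a twisted D-hedron}.
Nothing is assumed about the position of the planes or about the deformation: the polygons have to be planar in the given position only.
Mirror surfaces comprise known constructions, among them the P-hedra.
The other two classes appear to be new as families of arbitrary size.
They contain surfaces with convex faces all of whose coordinate polygons are planar (Example \ref{exl:D}).
Corollary \ref{cor:Both} lists all flexible surfaces with two planar families.
Theorem \ref{thm:Stay} shows that the profile polygons stay planar during the deformation only for T-hedra and mirror surfaces.

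Non-degeneracy means essentially that adjacent faces are not coplanar.
This is not required in \cite{IRT}, but a converse needs some assumption of this kind, since in a flat crease pattern every polygon is planar.
We study deformations near the given position, and we do not treat smooth surfaces.

The proof replaces the surface by a linkage in a plane.
It starts from the discrete Moutard equation for the face normals, whose role in deformation theory is known from \cite{SBH}.
The linkage of a $3\times3$ part has the combinatorics of $K_{3,3}$ or of the seven-vertex graph $Q_1$.
Motions of these graphs in the Euclidean plane were studied by Dixon \cite{Dix} (for $K_{3,3}$) and classified by Grasegger, Legersk\'y and Schicho \cite{GLS}.
We borrow the idea of examining poles from \cite{GLS} and that of comparing branch points from \cite{Izm}, but neither classification is used.

\section{Quad-surfaces with planar profile polygons}
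\subsection{Moutard normals}
Let $\sigma$ be a quad-surface with vertices $\sigma_{ij}$, $0\le i\le m$, $0\le j\le n$, where $m,n\ge3$.
Self-intersections are allowed.
The face $(i,j)$ is the one with opposite vertices $\sigma_{i-1,j-1}$ and $\sigma_{ij}$, and its \emph{color} is the parity of $i+j$.
Faces with a fixed $j$ form a \emph{row}, and faces with a fixed $i$ form a \emph{column}.
The \emph{profile polygons} are $\sigma_{i\bullet}$ for $0<i<m$, and the \emph{trajectory polygons} are $\sigma_{\bullet j}$ for $0<j<n$.
The boundary polygons have no influence on flexibility, and we impose no conditions on them.

All surfaces are assumed to be \emph{non-degenerate}: adjacent faces are not coplanar, and no face has an angle $0$ or $\pi$.
Thus any three of the four face normals at an interior vertex are linearly independent.

\begin{definition}
Non-zero vectors $N_{ij}$ normal to the faces $(i,j)$ are called \emph{Moutard normals} if at every interior vertex $\sigma_{ij}$ there is a number $K_{ij}\ne0$ such that
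\begin{equation}
\label{eqn:Moutard}
N_{i+1,j}+N_{i,j+1}=K_{ij}(N_{ij}+N_{i+1,j+1}).
\end{equation}
We put $r_{ij}=\|N_{ij}\|^2$.
\end{definition}

At a single vertex we abbreviate \eqref{eqn:Moutard} to $A+B=K(N+D)$, and use the same letters for the faces.
The linear relation between four normals is unique up to a factor, so \eqref{eqn:Moutard} prescribes $D$ in terms of $N$, and $B$ in terms of $A$.
Hence Moutard normals always exist on two adjacent rows.
If they exist on $\sigma$, then they are unique up to \emph{rescalings}, which multiply all normals of one color by a constant.

Call an interior vertex \emph{orthogonal} if the plane of its two profile edges is orthogonal to the plane of its two trajectory edges.

\begin{lemma}
\label{lem:Planar}
\begin{enumerate}
\item
Let $\sigma$ have Moutard normals.
The profile polygons are planar if and only if $K_{i,j-1}K_{ij}=1$ for all $i,j$.
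The trajectory polygons are planar if and only if $K_{i-1,j}K_{ij}=1$ for all $i,j$.
A vertex is orthogonal if and only if $r_A+r_B=K^2(r_N+r_D)$.
\item
If both families of polygons are planar, then $\sigma$ has Moutard normals of the form $N_{ij}=u_i+v_j$, with $K_{ij}=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vector $A-KN=KD-B$ is normal to both profile edges at a vertex.
At $\sigma_{i,j-1}$ and $\sigma_{ij}$ it equals $K_{i,j-1}N_{i+1,j}-N_{ij}$ and $N_{i+1,j}-K_{ij}N_{ij}$, and these are parallel if and only if $K_{i,j-1}K_{ij}=1$.
The trajectory edges, with the normal $B-KN$, are treated in the same way.
The orthogonality criterion follows from
\begin{equation}
\label{eqn:Defect}
2\langle A-KN,B-KN\rangle=K^2(r_N+r_D)-r_A-r_B.
\end{equation}

For the second part, scale the normals of the first row and column so that $N_{i+1,1}-N_{i1}$ is normal to the $i$-th profile plane and $N_{1,j+1}-N_{1j}$ to the $j$-th trajectory plane.
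Put $u_i=N_{i1}$ and $v_j=N_{1j}-N_{11}$.
If the formula gives normals $N,A,B$ at $\sigma_{ij}$, then
\[
u_{i+1}+v_{j+1}=B+(u_{i+1}-u_i)=A+(v_{j+1}-v_j)=A+B-N\ne0
\]
is orthogonal to both edges of the fourth face at $\sigma_{ij}$.
The claim follows by induction.
\end{proof}

\subsection{Special classes of quad-surfaces}
\subsubsection{T-hedra}
A quad-surface is a \emph{T-hedron} if both families of polygons are planar and all interior vertices are orthogonal.
By Lemma \ref{lem:Planar} this means that there are Moutard normals with
\begin{equation}
\label{eqn:T}
K_{ij}=1,\qquad r_{ij}=U_i+V_j.
\end{equation}

\subsubsection{Mirror surfaces}
\begin{definition}
A quad-surface with planar profile polygons is a \emph{mirror surface} with respect to these polygons if for every $1<j<n$ there is a map $\rho_j$ with the following properties.
It is the identity or a reflection in a plane orthogonal to all profile planes, and for every $i$ it makes the face $(i,j-1)$ parallel to the face $(i,j+1)$.
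Mirror surfaces with respect to the trajectory polygons are defined by exchanging $i$ and $j$.
\end{definition}

The P-hedra of \cite{Naw1} are of this kind, with all mirrors parallel to each other.
If the profile planes are parallel, then the direction of the mirror may vary with $j$.

\begin{lemma}
\label{lem:Mirror}
A surface with planar profile polygons is a mirror surface with respect to them if and only if it has Moutard normals with $r_{i,j+1}=r_{i,j-1}$ for all $i,j$.
\end{lemma}
\begin{proof}
With $K=K_{i,j-1}=1/K_{ij}$, the equations \eqref{eqn:Moutard} at $\sigma_{i,j-1}$ and $\sigma_{ij}$ read
\begin{equation}
\label{eqn:TwoVertices}
N_{i+1,j-1}-KN_{i,j-1}=KN_{i+1,j}-N_{ij}=N_{i+1,j+1}-KN_{i,j+1},
\end{equation}
and this vector is normal to the $i$-th profile plane.
On a mirror surface, choose Moutard normals on the first two rows and put $N_{i,j+1}=\rho_jN_{i,j-1}$.
Since $\rho_j$ fixes the normals of the profile planes, the first equality implies the second.

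Conversely, by \eqref{eqn:TwoVertices} the vectors $N_{i,j+1}-N_{i,j-1}$ with a fixed $j$ are either all zero, or all non-zero and parallel.
Hence the identity or the reflection along these vectors sends each $N_{i,j-1}$ to the equally long vector $N_{i,j+1}$.
This map fixes the vectors \eqref{eqn:TwoVertices}.
\end{proof}

\subsubsection{D-hedra and twisted D-hedra}
The letter D stands for Dixon.

\begin{definition}
\label{dfn:D}
A \emph{D-hedron} is a quad-surface having Moutard normals with
\begin{equation}
\label{eqn:D}
K_{ij}=-\frac{g_{i+1,j}}{g_{ij}},\qquad r_{ij}=\mu_{ij}+\epsilon_j\theta_{ij}g_{ij}.
\end{equation}
Here $\epsilon_j=\pm1$ are arbitrary signs, and the numbers $\mu_{ij}$ and $g_{ij}\ne0$ depend on $j$ only through its parity.
The function $\theta$ equals $1$ everywhere, or equals $1$ on one color and $0$ on the other.
Each column is obtained from the previous one by one of the following steps:
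\begin{enumerate}
\item[(A)] $\mu_{i+1,j}=\mu_{i,j+1}$ and $g_{i+1,j}=\pm g_{i,j+1}$, with a sign independent of $j$;
\item[(B)] $\mu_{i+1,j}=\mu_{ij}$ and $g_{i+1,j}=-g_{ij}$;
\item[(C)] $g_{i+1,j}=g_{ij}$, where $\mu_{ij}$, $\mu_{i+1,j}$ and $|g_{ij}|$ are independent of $j$.
\end{enumerate}
Steps (B) and (C) are allowed only if $\theta\equiv1$.

A \emph{twisted D-hedron} is a quad-surface having Moutard normals with
\begin{equation}
\label{eqn:TwD}
K_{ij}=-e_ie_{i+1},\qquad r_{ij}=\mu+e_i\bigl(\alpha_j+(-1)^i\alpha'_j\bigr),
\end{equation}
where $e_i=\pm1$, $\alpha_j=\pm\alpha$, $\alpha'_j=\pm\alpha'$, with constants $\mu,\alpha,\alpha'$ and arbitrary signs.
\end{definition}

In both cases $K_{i,j-1}K_{ij}=1$, so that the profile polygons are planar.

\begin{example}
\label{exl:D}
Let $(\epsilon_1,\epsilon_2,\ldots)=(1,1,-1,-1,1,1,\ldots)$ and, for a small $c\ne0$, put
\[
u_i=\bigl((-1)^i,\ c\epsilon_i,\ 0\bigr),\qquad v_j=\bigl(c\epsilon_j,\ (-1)^j,\ 1\bigr).
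\]
In the horizontal plane draw the lines through $(i,0)$ orthogonal to $u_{i+1}-u_i$, and the lines through $(0,j)$ orthogonal to $v_{j+1}-v_j$.
They cut $[0,m]\times[0,n]$ into $mn$ convex quadrilaterals.
Take two continuous piecewise linear functions, one for each family of lines, whose gradients on the strips are the horizontal parts of $-u_i$ and of $-v_j$.
The graph of their sum is a non-degenerate quad-surface with convex faces, and all its coordinate polygons lie in vertical planes.
Its Moutard normals $u_i+v_j$ satisfy
\[
r_{ij}=3+2c^2+2c\bigl((-1)^i\epsilon_j+(-1)^j\epsilon_i\bigr).
\]
Thus it is a D-hedron, with $g_{ij}=2c(-1)^i$ and steps (A) and (B).
By \eqref{eqn:T} and Lemma \ref{lem:Mirror}, it is neither a T-hedron nor a mirror surface.
\end{example}

\section{Isometric deformations and planar linkages}
\subsection{Deformations of general quad-surfaces}
A \emph{linkage} is any collection of numbers $r_{ij}>0$ on the faces and $K_{ij}\ne0$ on the interior vertices of the grid.
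It need not come from a surface.
Assign an unknown $s$ to each interior edge.
At a vertex, denote the unknowns on the edges $NA$, $AD$, $NB$, $BD$ by $s_1,s_2,t_1,t_2$, and impose the equations
\begin{equation}
\label{eqn:Vertex}
s_1=\nu t_1,\quad s_2=\nu t_2,\quad K(t_2-t_1)=t_1t_2(r_B-\nu r_A),\quad\text{where }\ \nu^{-1}=1-K(r_Nt_1-r_Dt_2).
\end{equation}
By the implicit function theorem, near the origin each of the four unknowns is a real analytic function of any other, with derivative $1$ at $0$.
We call the linkage \emph{flexible} if the composition of these functions around every interior face is the identity.
The grid is simply connected, so this means that all equations \eqref{eqn:Vertex} together have a curve of solutions through the origin.
By analyticity, it suffices to have non-zero complex solutions tending to the origin.
A rescaling divides all unknowns by a constant and does not affect flexibility.

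Identify $\R^3$ with the imaginary quaternions, so that $NA=-\langle N,A\rangle+N\times A$.
A non-zero quaternion $h$ acts on $\R^3$ by the rotation $v\mapsto hvh^{-1}$.

\begin{theorem}
\label{thm:Linkage}
A quad-surface $\sigma$ is flexible if and only if it has Moutard normals and their linkage is flexible.
In this case the positions of $\sigma$ near the given one form, up to rigid motions, a single analytic arc.
The rotations $\Phi_f$ of the faces are given by
\begin{equation}
\label{eqn:Rot}
\Phi_f^{-1}\Phi_{f'}=\text{the rotation by }
\begin{cases}
1-sN_fN_{f'}&\text{for neighbors $f,f'$ in a row},\\
1+sN_fN_{f'}&\text{for neighbors $f,f'$ in a column},
\end{cases}
\end{equation}
where the numbers $s$ solve \eqref{eqn:Vertex}.
\end{theorem}
\begin{proof}
For any choice of normals, \eqref{eqn:Rot} parametrizes the small rotations about the common edge of $f$ and $f'$.
Such rotations define a position of $\sigma$ if and only if they close up at every vertex:
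\begin{equation}
\label{eqn:Closure}
(1-s_1NA)(1+s_2AD)=\nu(1+t_1NB)(1-t_2BD)\quad\text{for some }\nu\in\R.
\end{equation}
Suppose that $A+B=K(N+D)$.
Then $NB=K\,ND-Kr_N-NA$ and $BD=K\,ND-Kr_D-AD$, so that \eqref{eqn:Closure} becomes
\begin{multline*}
1-s_1NA+s_2AD+s_1s_2r_A\,ND\\
=\nu\bigl(1-K(r_Nt_1-r_Dt_2)-t_1NA+t_2AD+(K(t_1-t_2)+r_Bt_1t_2)\,ND\bigr).
\end{multline*}
The quaternions $1,NA,AD,ND$ are linearly independent, and comparing coefficients gives \eqref{eqn:Vertex}.

It remains to show that a flexible surface has Moutard normals.
Fix normals $N$ of an interior face and $A$ of one of its neighbors.
Going around the face, \eqref{eqn:Moutard} determines normals of the other neighbors and returns a multiple $cA$.
Let $s,s'$ be the parameters of the same rotation with respect to $A$ and $cA$.
Then $s=cs'$, while \eqref{eqn:Vertex} at the four vertices gives $s'=s+O(s^2)$.
On a flexible surface $s$ takes arbitrarily small non-zero values, so $c=1$.
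The cycles around interior faces generate all cycles of diagonally adjacent faces.
Hence \eqref{eqn:Moutard} can be solved on all of $\sigma$.
\end{proof}

A small non-zero solution of \eqref{eqn:Vertex} satisfies $s_1t_2=s_2t_1$.
It can therefore be written as
\begin{equation}
\label{eqn:SPhi}
s=\frac1{\phi_f\phi_{f'}}
\end{equation}
with numbers $\phi_f$ on the four faces.
Put $\bar\phi_f=r_f/\phi_f$; bars will never denote complex conjugation.
Then $\nu=\phi_B/\phi_A$, and \eqref{eqn:Vertex} turns into
\begin{equation}
\label{eqn:Phi}
\phi_B-\phi_A=K(\bar\phi_N-\bar\phi_D),\qquad \bar\phi_B-\bar\phi_A=K(\phi_N-\phi_D).
\end{equation}
Like \eqref{eqn:Moutard}, this system is invariant under reversing the direction of $i$ or of $j$ and replacing $K$ by $1/K$.
With $\phi=X+Y$ and $\bar\phi=X-Y$ it reads
\begin{equation}
\label{eqn:XY}
X^2-Y^2=r,\qquad X_A+KX_N=X_B+KX_D,\qquad Y_A-KY_N=Y_B-KY_D.
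\end{equation}
In other words, the vectors $((-1)^iX_{ij},(-1)^jY_{ij})$ of the Minkowski plane have the same lengths as the normals $N_{ij}$ and satisfy the same equations \eqref{eqn:Moutard}.
This explains the word linkage.

\subsection{Deformations of the special classes}
\begin{theorem}
\label{thm:Deform}
Mirror surfaces are flexible, and so are all linkages of the forms \eqref{eqn:T}, \eqref{eqn:D} and \eqref{eqn:TwD}.
The deformations of the latter are given by \eqref{eqn:Rot} and \eqref{eqn:SPhi}, where $\phi=X+Y$ and, respectively,
\begin{align*}
X_{ij}&=\sqrt{\xi^2+U_i},& Y_{ij}&=\sqrt{\xi^2-V_j};\\
X_{ij}&=\theta_{ij}\xi+\frac{\epsilon_jg_{ij}}{2\xi},& Y_{ij}&=\sqrt{\theta_{ij}\xi^2+\frac{g_{ij}^2}{4\xi^2}-\mu_{ij}};\\
X_{ij}&=\xi+\frac{e_i\alpha_j}{2\xi},& Y_{ij}&=\eta-\frac{(-1)^ie_i\alpha'_j}{2\eta},\quad\text{with }\ \xi^2+\frac{\alpha^2}{4\xi^2}-\eta^2-\frac{\alpha'^2}{4\eta^2}=\mu.
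\end{align*}
Here $\xi$ is a large complex parameter.
The roots and $\eta$ are asymptotic to $\xi$, except that for $\theta_{ij}=0$ the root with positive imaginary part is taken.
The real positions correspond to those $\xi$ for which one, and hence each, of the numbers $s$ is real.
\end{theorem}
\begin{proof}
On a mirror surface the equations at $\sigma_{i,j-1}$ and $\sigma_{ij}$ are turned into each other by reversing $j$, see Lemma \ref{lem:Mirror}.
Thus one can solve them on the first two rows, one vertex after another, and extend the solution with period $2$ in $j$.

In the other cases all products $\phi_f\phi_{f'}$ of neighbors tend to infinity with $\xi$, so it suffices to check \eqref{eqn:XY}.
The equation $X^2-Y^2=r$ is immediate, and so are the two linear equations for a T-hedron.
Observe that a function which depends only on the color solves both linear equations.

For \eqref{eqn:D}, the function $\epsilon_jg_{ij}$ annihilates both sides of the equation for $X$.
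The equation for $Y$ holds in step (A) because $Y_A=Y_B$ and $Y_N=Y_D$.
In step (B) one has $K=1$ and both sides vanish.
In step (C) one has $K=-1$, and $Y$ does not depend on $j$.

For \eqref{eqn:TwD}, the functions $e_i\alpha_j$ and $(-1)^ie_i\alpha'_j$ annihilate both sides of the equations for $X$ and $Y$, respectively.
\end{proof}

\section{Flexible blocks}
In this section all linkages satisfy $K_{i,j-1}K_{ij}=1$.

\subsection{Transfer maps}
A \emph{block} consists of an interior face $N$ and the eight faces around it.
Multiplying all $r_{ij}$ by a constant, we assume $r_N=1$.
A \emph{half} of the block consists of the middle column and one of the outer columns.
It has a lower and an upper vertex, marked by $-$ and $+$.
Seen from $N$, their equations are $A+B_\pm=K(N+D_\pm)$ with a common coefficient $K$.
For the central face $(i,j)$ this coefficient is $1/K_{i-1,j}$ in one half and $K_{ij}$ in the other.
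Put
\[
x=r_A,\qquad y_\pm=r_{B_\pm},\qquad w_\pm=K^2r_{D_\pm},\qquad [y]=y_+-y_-,
\]
and use square brackets in the same way for other quantities.
The data of the other half are $\tK,\tx,y_\pm,\tw_\pm$.
A vertex is orthogonal if $y-w=K^2-x$.

At each vertex let $p=\phi_N\phi_A$, $q=\phi_N\phi_B$, $\bar p=x/p$ and $\bar q=y/q$.
Solving \eqref{eqn:Phi} for $\phi_D$ and $\bar\phi_D$ and multiplying the results, one obtains
\begin{equation}
\label{eqn:FourBar}
(K+p-q)(K+\bar p-\bar q)=w.
\end{equation}
We need the unique branch of this curve on which $p,q\to\infty$.
Iteration gives
\begin{equation}
\label{eqn:Expansion}
q=p+K-\frac wK-\frac{w(y-x)}{K^2p}-\frac{w\bigl((y-x)^2+y(w-K^2)\bigr)}{K^3p^2}+O(p^{-3}).
\end{equation}
The germ at infinity of $q_-\mapsto p\mapsto q_+$ is the \emph{transfer map} of the half.
A block is flexible if and only if its halves \emph{match}, that is, have the same transfer map.
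By \eqref{eqn:Expansion}, the transfer map determines the numbers
\begin{equation}
\label{eqn:Beta}
\beta=\frac{[w]}K,\qquad \beta'=\frac{[w(y-x)]}{K^2}.
\end{equation}

A half is \emph{trivial} if $[y]=[w]=0$.
Because of $\beta$, it matches only trivial halves, and the block is then called trivial too.
From now on halves are assumed to be non-trivial.
Then $[q]\not\equiv0$ by \eqref{eqn:Beta}.
Also $[\bar q]\not\equiv0$, since otherwise $y_+/y_-=q_+/q_-\to1$ would give $[q]\equiv0$.

We distinguish four types of vertices:
\[
\mathrm V\colon\ y=x,\ w=K^2;\qquad
\mathrm E\colon\ y=K^2\ne x=w;\qquad
\mathrm O\colon\ x=K^2\ne y=w;\qquad
\mathrm G\colon\ \text{all others}.
\]
A half is of the kind $\mathrm V_\pm$ if its vertex $\pm$ has type V.
It is of the kind H if $w_+=y_-$ and $w_-=y_+$; this is Hart's inversor \cite{Hart}.
A half of at least one of these three kinds is called \emph{circular}.
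The kinds do not depend on which of the two columns of the half is regarded as the middle one.

\begin{lemma}
\label{lem:Circular}
The transfer map of a circular half satisfies
\begin{equation}
\label{eqn:Circle}
\gamma[q][\bar q]=[q]+[\bar q]+\beta,
\end{equation}
where $\gamma=\mp1/K$ for the kind $\mathrm V_\pm$ and $\gamma=(K^2-x)/(K[y])$ for the kind $\mathrm H$.
For given $y_\pm$, a circular half is determined by its kind and its transfer map.
If $\gamma\ne0$, then the half matches a half of the kind $\mathrm V_-$ with the coefficient $1/\gamma$.
\end{lemma}
\begin{proof}
At a vertex of type V one has $p=q$, and \eqref{eqn:FourBar} at the other vertex is \eqref{eqn:Circle}.

For any vertex put $P=K+p$, $\bar P=K+\bar p$, $d=P\bar P$ and $R=\bar Pq-P\bar q$.
Then \eqref{eqn:FourBar} gives
\begin{equation}
\label{eqn:Disc}
\bar Pq+P\bar q=d+y-w,\qquad R^2=\bigl(d-(\sqrt y+\sqrt w)^2\bigr)\bigl(d-(\sqrt y-\sqrt w)^2\bigr).
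\end{equation}
For the kind H one has $R_+^2=R_-^2$ and $R_\pm\sim Kp$, hence $R_+=R_-$.
Together with the first equation this yields $\bar P[q]=P[\bar q]=[y]$.
Substitution into $(P-K)(\bar P-K)=x$ gives \eqref{eqn:Circle}.

The transfer map determines $\beta$ and therefore $\gamma$.
For each kind these two numbers determine $K,x,w_\pm$; for the kind H use $\beta=-[y]/K$.
For the last statement take $\tK=1/\gamma$, $\tx=y_-$, $\tw_-=\tK^2$ and $\tw_+=\tK(\tK+\beta)$.
The last number is positive, since for the three kinds it equals $w_+$, $w_-$ and $\tK^2x/K^2$.
\end{proof}

Up to reversing $j$, call a half \emph{special} if
\begin{equation}
\label{eqn:Special}
x=y_-=w_-=K^2,\ \ y_+=w_+\qquad\text{or}\qquad y_-=w_+=K^2,\ \ y_+=w_-=x.
\end{equation}
This is again independent of which column is regarded as the middle one.
The first half in \eqref{eqn:Special} is of the kind $\mathrm V_-$, and the second is of the kinds $\mathrm V_+$ and H.
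Both satisfy
\begin{equation}
\label{eqn:SpecialMap}
\gamma^2y_-=1,\qquad \beta=\gamma[y],
\end{equation}
and both exist for any $\gamma,\beta,y_\pm$ subject to \eqref{eqn:SpecialMap}.
By Lemma \ref{lem:Circular}, every circular half which satisfies \eqref{eqn:SpecialMap} is special.

\subsection{Poles of transfer maps}
Let $\Gamma\subset\C P^1\times\C P^1$ be the irreducible curve containing the graph of the transfer map.
Let $\bar\Gamma$ be its image under $(q_-,q_+)\mapsto(\bar q_-,\bar q_+)$.
Denote by $\Sigma_+$ the list of values of $\bar q_+$ at the intersection points of $\Gamma+\bar\Gamma$ with the line $q_-=\infty$, the multiplicities being scaled so as to add up to $4$.
Define $\Sigma_-$ symmetrically.
Matching halves have the same $\Sigma_\pm$.

For a vertex put
\[
\kappa=\frac{y-w}{K^2-x}\in\R\cup\{\infty\},
\]
with $0/0$ read as $1$.
Thus $\kappa=1$ if and only if the vertex is orthogonal.

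\begin{lemma}
\label{lem:Poles}
Up to reversing $j$, a non-circular half is described by one line of the following table.
\[
\begin{array}{c|c|c}
\text{lower, upper vertex}&\Sigma_-&\Sigma_+\\\hline
\mathrm{E,\ G}&0,0,0,0&0,0,K,K\kappa_+\\
\mathrm{O,\ G}&0,K,\sqrt{y_-},-\sqrt{y_-}&0,0,K,K\\
\mathrm{O,\ O}\ \text{ or }\ \mathrm{G,\ G}&0,0,K,K\kappa_-&0,0,K,K\kappa_+
\end{array}
\]
For a circular half with $\gamma\ne0$, the list $\Sigma_\pm$ is $(0,0,0,0)$ or $(0,0,\pm1/\gamma,\pm1/\gamma)$.
For $\gamma=0$ it contains only $0$ and $\infty$.
\end{lemma}
\begin{proof}
Two vertices of type E make the half trivial, and the types E and O cannot occur together.
So the first column is complete.

Let $C$ be the component of the curve \eqref{eqn:FourBar} that contains our branch.
Without denominators, the curve is
\[
(Kp+x)q^2-\bigl((K+p)(Kp+x)+(y-w)p\bigr)q+yp(K+p)=0.
\]
It has a factor depending only on $p$ just when $x=K^2$ and $y=w$, and a factor depending only on $q$ just when $y=K^2$ and $x=w$.
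For the types V, E and O the component $C$ is, respectively,
\[
p=q,\qquad q=\frac{Kp(p+K)}{Kp+x},\qquad p=\frac{Kq(q-K)}{Kq-y}.
\]
The function field of $C$ is $\C(p,R)$, with $R$ as in \eqref{eqn:Disc}.
Put
\[
\Lambda=\{(\sqrt y\pm\sqrt w)^2\},\qquad \Lambda_0=\{(K\pm\sqrt x)^2\}.
\]
For $\ell\notin\Lambda_0$ the function $d-\ell$ of $p$ has two simple zeros, whereas $d-(K\pm\sqrt x)^2=K(p\mp\sqrt x)^2/p$.
Hence $C$ is branched over the $p$-line exactly where $d\in\Lambda\setminus\Lambda_0$.
This set is empty only for the types V and E.
In particular, for the type G the whole curve is irreducible.
In all cases $C$ is invariant under $(p,q)\mapsto(\bar p,\bar q)$, and its equation shows that it has the following fibers.
\begin{equation}
\label{eqn:Fibers}
\begin{array}{c|c|c|c|c}
&\mathrm V&\mathrm E&\mathrm O&\mathrm G\\\hline
p\text{ over }q=\infty&\infty&\infty,\,-x/K&\infty&\infty,\,-x/K\\
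\bar q\text{ over }p=\infty&0&0&0,\,K&0,\,K\\
\bar q\text{ over }p=-x/K&-K&0&\pm\sqrt y&0,\,K\kappa
\end{array}
\end{equation}

Suppose that the half is non-circular or of the kind $\mathrm V_-$.
Let $Z$ be the fiber product of $C_-$ and $C_+$ over the $p$-line.
It is invariant under the bar involution.
It is irreducible unless $C_\pm$ are double covers with $\Lambda_+\setminus\Lambda_0=\Lambda_-\setminus\Lambda_0$.
In that case $\Lambda_+\ne\Lambda_-$, because the half is neither trivial nor of the kind H.
So $\Lambda_+$ and $\Lambda_-$ share one element and contain different elements of $\Lambda_0$.
For a suitable sign of $\sqrt x$, the two components of $Z$ are then
\[
\frac{R_+}{R_-}=\pm\frac{p-\sqrt x}{p+\sqrt x}.
\]
The bar involution preserves the left-hand side and changes the sign of the right-hand side, so it exchanges the components.

In either case $Z$ projects onto a multiple of $\Gamma+\bar\Gamma$.
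Therefore $\Sigma_\pm$ is obtained by composing the fibers \eqref{eqn:Fibers} of the two vertices.
This gives the table and the claim for the kind $\mathrm V_-$.
The remaining claims follow from Lemma \ref{lem:Circular}.
\end{proof}

\subsection{Exceptional blocks}
A non-trivial flexible block is \emph{ordinary} if $K=\tK$ and, in addition, its halves have the same data or all four of its vertices are orthogonal.
Otherwise it is \emph{exceptional}.
If $\tK=\pm K$, we put $a=K^2$ and write the rows of the block as
\[
(w_-,y_-,\tw_-),\quad(x,a,\tx),\quad(w_+,y_+,\tw_+).
\]
After a rescaling that makes $|K|=1$, these are the numbers $r_{ij}$ up to a common factor.

\begin{theorem}
\label{thm:Blocks}
Up to reversing $i$ and $j$, an exceptional block is of one of the following types, where $b=x+\tx-a$.
\begin{enumerate}
\item[(I)] $\tK=-K$, and each row is one of
\begin{equation}
\label{eqn:Quadruple}
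(x,a,\tx),\quad(a,x,b),\quad(b,\tx,a),\quad(\tx,b,x).
\end{equation}
\item[(II)] $\tK=-K$, and the rows are $(a,x,f)$, $(x,a,\tx)$, $(f,\tx,a)$ with $f\ne b$.
\item[(III)] $\tK\ne-K$, and the halves are of the kinds $\mathrm V_-$ and $\mathrm H$.
\end{enumerate}
In the types (II) and (III) both halves are circular and not special.
A half with these two properties matches only halves with the same properties.
\end{theorem}
\begin{proof}
\emph{Both halves are circular.}
By Lemma \ref{lem:Circular} they are of different kinds.
For the kinds $\mathrm V_-$ and $\mathrm V_+$, the equality of $\gamma$ and $\beta$ gives $\tK=-K$ and the rows listed in (II).
If $f=b$, then the block is of type (I).
For the kinds $\mathrm V_-$ and H with $\tK=-K$, the same equalities give the rows $(a,x,b)$, $(x,a,\tx)$, $(\tx,b,x)$, which is type (I).
What remains is type (III).

If one half is special, then by \eqref{eqn:SpecialMap} the two halves are those in \eqref{eqn:Special}.
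They are of the kinds $\mathrm V_-$ and $\mathrm V_+$ with $x=a$ and $f=\tx=b$.
So the block is not of type (II) or (III).

\emph{Only the second half is circular.}
We do not assume here that the block is exceptional.
By Lemma \ref{lem:Poles}, the lists $\Sigma_-$ and $\Sigma_+$ cannot both contain $K$.
So the first half is in the first line of the table, with $\gamma=1/K$ and $\kappa_+=1$.
Both of its vertices are orthogonal and $y_-=K^2$.
Thus \eqref{eqn:SpecialMap} holds, and the second half is special.
The first possibility in \eqref{eqn:Special} gives an ordinary block.
The second gives $\tK=-K$ and the rows $(x,a,\tx)$, $(x,a,\tx)$, $(b,\tx,a)$, which is type (I).
The last two statements of the theorem are now proved as well.

\emph{No half is circular.}
The numbers of zeros in $\Sigma_\pm$ show that both halves are in the same line of the table, with the same direction of $j$.
In the second line one gets $K=\tK$, $x=K^2=\tx$ and $w_-=y_-=\tw_-$.
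The halves are then equal because of $\beta$.

In the other two lines, suppose first that $K\ne\tK$.
In the first line $K^2=y_-=\tK^2$, so $\tK=-K$, and $\Sigma_+$ gives $\kappa_+=\tilde\kappa_+=-1$.
Thus $w_+=y_++a-x$ and $\tw_+=y_++a-\tx$, while $\beta$ gives $w_++\tw_+=x+\tx$.
The rows are therefore $(x,a,\tx)$, $(x,a,\tx)$, $(\tx,b,x)$, which is type (I).
In the third line $\kappa_+=\kappa_-=\tK/K$, hence $[y]=[w]=K\beta$.
Likewise $[y]=\tK\beta$, and the block would be trivial.

It remains to consider $K=\tK$.
Then $\kappa_\pm=\tilde\kappa_\pm$, and $\beta$ gives $\tw_\pm=w_\pm+h$ with a common $h$.
If $x\ne\tx$, then $\kappa_\pm$ are finite, and $w=y-\kappa(K^2-x)$ shows that $\kappa_+=\kappa_-=:\kappa$.
Hence $[w]=[y]\ne0$ and
\[
K^2\beta'=[y^2]-\kappa K^2[y]+(\kappa-1)x[y].
\]
The equality of $\beta'$ forces $\kappa=1$, and the block is ordinary.
If $x=\tx$, then $\beta'$ gives $h[y]=0$.
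When $y_\pm=y$, one has $\beta\ne0$, and by \eqref{eqn:Expansion} the coefficient of $q_-^{-2}$ in the transfer map is
\[
-\frac{\beta}{K^2}\bigl((y-x)(K^2-w_-)+(y-x)^2+y(w_++w_--K^2)\bigr).
\]
For the two halves these coefficients differ by $\beta h(x+y)/K^2$.
So $h=0$ in any case, and the block is ordinary.
\end{proof}

\begin{lemma}
\label{lem:Unique}
If a flexible linkage with three columns contains a block of type (II) or (III), then all its non-trivial blocks are of that type.
A block of type (II) or (III) is determined by $K$, $\tK$ and two adjacent rows.
\end{lemma}
\begin{proof}
The ratio $\tK/K$ is inverted from one block to the next.
If it is not $\pm1$, then only type (III) is possible.

If it is $-1$, rescale so that $|K_{ij}|=1$.
By $\beta$, the sum of the outer entries of a row has period $2$ in $j$.
This sum is constant in type (I) and is not constant in type (II).

If it is $1$, then $\gamma$ and $\beta$ show that a block of type (III) has the rows
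\begin{equation}
\label{eqn:Dixon}
(a,x,f),\quad(x,a,\tx),\quad(\tx,f,x),\qquad f=a+x-\tx,\quad \tx\ne a,\quad \tx\ne x.
\end{equation}
In both pairs of adjacent rows, the outer entries of each row differ, and one of the two vertices between the rows is not orthogonal.
A trivial block passes this property from one of its pairs to the other, and an ordinary block has no such pair.
The first statement follows by induction.

For the second statement let two blocks share the lower and the middle row.
In type (II) the upper row is determined unless the lower row has both forms $(a,x,f)$ and $(f',\tx,a)$.
But then $x=\tx$ and $f=a$, and the block is trivial.

In type (III), if the same half is of the kind H in both blocks, then two entries of the upper row are determined, and $\beta$ gives the third.
Otherwise the kinds are $(\mathrm V_\delta,\mathrm H)$ in the first block and $(\mathrm H,\mathrm V_{\delta'})$ in the second, with $\delta,\delta'=\pm1$.
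The equality of $\gamma$ within each block gives $x\ne K^2$, $\tx\ne\tK^2$ and
\[
\tilde\kappa_-=\delta K/\tK,\qquad \kappa_-=\delta'\tK/K.
\]
If $\delta=-1$, then $\kappa_-=-1$.
Since $\tK\ne-K$, this implies $\delta'=-1$, $\tK=K$ and $x=y_-=\tx$, contrary to \eqref{eqn:Dixon}.
The case $\delta'=-1$ is symmetric.
If $\delta=\delta'=1$, then the second block gives $w_-=\tx$, and the first gives $w_-=K^2-K\beta=K^2\tx/\tK^2$.
Hence $\tK=K$ and both lower vertices are orthogonal, again contrary to \eqref{eqn:Dixon}.
\end{proof}

\section{Classification of flexible quad-surfaces}
\subsection{One family of planar polygons}
\begin{theorem}
\label{thm:Main}
A non-degenerate quad-surface with planar profile polygons is flexible if and only if it is one of the following:
\begin{enumerate}
\item a T-hedron;
\item a mirror surface with respect to the profile or to the trajectory polygons;
\item a D-hedron;
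\item a twisted D-hedron.
\end{enumerate}
Near the given position, its only isometric deformation is the one described in Theorem \ref{thm:Deform}.
\end{theorem}
\begin{proof}
By Theorems \ref{thm:Linkage} and \ref{thm:Deform} we only have to identify the linkage of a flexible surface.
The equality of $\beta$ in the block centered at $(i,j)$ reads
\begin{equation}
\label{eqn:Second}
r_{i-1,j+1}-r_{i-1,j-1}=\lambda_{ij}(r_{i+1,j+1}-r_{i+1,j-1}),\qquad\lambda_{ij}=K_{i-1,j}K_{ij}.
\end{equation}
Here $\lambda_{ij}$ is the ratio of the coefficients of the two halves, and $\lambda_{i,j+1}=1/\lambda_{ij}$.
By \eqref{eqn:Second}, the halves centered in a given row are all trivial or all non-trivial, and we call the row accordingly.
If all interior rows are trivial, then $\sigma$ is a mirror surface by Lemma \ref{lem:Mirror}.
So assume that some row is non-trivial.

Suppose for the moment that $|K_{ij}|=1$ everywhere, and let $i$ be a column in which no exceptional block is centered.
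Then $\lambda_{ij}=1$, and we claim that
\begin{equation}
\label{eqn:Ordinary}
\begin{gathered}
r_{i+1,j}-r_{i-1,j}\text{ is independent of }j,\text{ and it vanishes}\\
\text{unless all interior vertices of the column are orthogonal.}
\end{gathered}
\end{equation}
Indeed, this difference has period $2$ by \eqref{eqn:Second} and is constant on an ordinary block.
If it is not zero, then all ordinary blocks of the column have orthogonal vertices, and orthogonality passes through trivial blocks.

\smallskip
\emph{Case 1: there are no exceptional blocks.}
Then $\lambda_{ij}=1$ everywhere, so the trajectory polygons are planar, and we can rescale to $K_{ij}=1$.
If all differences \eqref{eqn:Ordinary} vanish, then $\sigma$ is a mirror surface with respect to the trajectory polygons.
Otherwise some profile polygon has only orthogonal vertices, which means that $r_{i+1,j}-r_{ij}$ is independent of $j$ for some $i$.
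By \eqref{eqn:Ordinary} this holds for all $i$, and $\sigma$ is a T-hedron.

\smallskip
\emph{Case 2: there are exceptional blocks, all of type (I).}
Then $\lambda_{ij}=\lambda_i=\pm1$.
We can rescale to $K_{ij}=-e_ie_{i+1}$ with $e_i=\pm1$, so that $e_{i+1}=\lambda_ie_{i-1}$.
The quadruple \eqref{eqn:Quadruple} consists of the triples
\[
(\mu-\alpha+\alpha',\ \mu+\alpha+\alpha',\ \mu+\alpha-\alpha')
\]
with fixed $\mu,|\alpha|,|\alpha'|$, and it is determined by any of its members.
Hence, if $\lambda_i=-1$, then all triples $(r_{i-1,j},r_{ij},r_{i+1,j})$ belong to one quadruple.
In particular $r_{i+1,j}+r_{i-1,j}$ and $|r_{i\pm1,j}-r_{ij}|$ are independent of $j$.

Fix one such $i$.
On the indices $i-1,i,i+1$ the sequences $e_k$ and $(-1)^ke_k$ are $(-1,1,1)$ and $(1,1,-1)$, up to signs and order.
So in these three columns
\begin{equation}
\label{eqn:AlmostTwisted}
r_{kj}=\mu_k+e_k\bigl(\alpha_j+(-1)^k\alpha'_j\bigr),\qquad |\alpha_j|,\ |\alpha'_j|\text{ constant}.
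\end{equation}
Since $r_{k+1,j}-\lambda_kr_{k-1,j}$ is independent of $j$ for every $k$, this formula extends to all columns.

The difference $\Delta_{kj}=r_{k+1,j}-r_{kj}$ equals $\mu_{k+1}-\mu_k\pm2\alpha_j$ if $e_{k+1}=-e_k$, and $\mu_{k+1}-\mu_k\pm2\alpha'_j$ otherwise, with a sign depending only on $k$.
Suppose that it depends on $j$, so that the $k$-th profile polygon has a non-orthogonal vertex.
Move from this polygon to the nearest column with $\lambda=-1$.
By \eqref{eqn:Ordinary}, crossing a column with $\lambda=1$ only changes the sign of $\Delta$.
It follows that $|\Delta_{kj}|$ is independent of $j$, and therefore $\mu_{k+1}=\mu_k$.

If both $\alpha_j$ and $\alpha'_j$ depend on $j$, then all $\mu_k$ are equal, and $\sigma$ is a twisted D-hedron.
Otherwise exactly one of them does.
We may assume that it is $\alpha_j$, because replacing $e_k$ by $(-1)^ke_k$ amounts to a rescaling by $-1$.
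Absorb the term with $\alpha'_j$ into $\mu_k$.
One still has $\mu_{k+1}=\mu_k$ whenever $e_{k+1}=-e_k$.
So $\sigma$ is a D-hedron with $g_{kj}=e_k|\alpha_j|$ and steps (B) and (C).

\smallskip
\emph{Case 3: some block is of type (II) or (III).}
Let it be centered in the column $i_0$, and renumber its rows as $-1,0,1$.
By Theorem \ref{thm:Blocks}, all halves in these three rows are circular.
We establish the form \eqref{eqn:D} with steps (A) and (B): first on one half, then on the three rows, and then everywhere.
This form is invariant under reversing $i$ and $j$.

One half of the block has a vertex of type V, say between the columns $k,k+1$ and the rows $-1,0$.
Put $\epsilon_{-1}=\epsilon_0=-1$ and $\epsilon_1=1$.
For $i=k,k+1$ write
\begin{equation}
\label{eqn:Start}
r_{i,\pm1}=\mu_{i1}\pm\theta_{i1}g_{i1},
\end{equation}
with $\theta_{i1}=0$ if $r_{i,1}=r_{i,-1}$ and $\theta_{i1}=1$ otherwise.
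The value $0$ occurs at most once.
If it occurs, then the corresponding $g_{i1}$ is free, and we choose it so that $K_{k,-1}=-g_{k+1,1}/g_{k1}$.
Otherwise this equation is achieved by a rescaling, which multiplies its sides by $c$ and $c^2$.
Define $\mu_{i0},g_{i0}$ by step (A) with the plus sign.
The type V conditions $r_{k+1,0}=r_{k,-1}$ and $r_{k0}=r_{k+1,-1}$ say that \eqref{eqn:D} holds in the row $0$ of this half too.

Any extension of these data by steps (A), (B) and by further signs $\epsilon_j$ produces only the four positive values \eqref{eqn:Start}.
By Theorem \ref{thm:Deform} it is a flexible linkage.

Suppose that \eqref{eqn:D} holds in the three rows from the column $k$ up to the column $i>k$.
Step (A) with its two signs and step (B) produce new halves of the kinds $\mathrm V_-$, $\mathrm V_+$ and H, which match the previous half.
The actual next half is circular and also matches the previous one.
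If it is of the kind H, then $[y]\ne0$ and $\beta\ne0$, so that $\theta\equiv1$ and step (B) is allowed.
By Lemma \ref{lem:Circular} the actual half is thus produced by one of the steps.
The same argument applies in the opposite direction, and \eqref{eqn:D} holds in the three rows.

Suppose now that \eqref{eqn:D} holds in the rows $-1,\ldots,j$, where $j\ge1$.
If the row $j$ is trivial, put $\epsilon_{j+1}=\epsilon_{j-1}$.
Otherwise put $\epsilon_{j+1}=-\epsilon_{j-1}$, which gives a flexible linkage whose row $j$ is non-trivial as well.
By Lemma \ref{lem:Unique} its row $j+1$ agrees with the actual one in the columns $i_0-1,i_0,i_0+1$.
By \eqref{eqn:Second} they agree in all columns.
The rows below $-1$ are treated in the same way, and $\sigma$ is a D-hedron.
\end{proof}

\begin{remark}
The classes overlap, but the twisted D-hedra cannot be omitted.
Put $n_1=(1,-4,1)$, $n_2=(1,2,\sqrt{13})$, $n_3=(-3,2,3)$, and take a $3\times3$ surface with the normals
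\[
N_{1j}=n_j+(2,0,0),\qquad N_{2j}=n_j,\qquad N_{3j}=(-1)^j(2,2,0)-n_j.
\]
It is a twisted D-hedron with $K_{1j}=1$, $K_{2j}=-1$ and the rows $(26,18,14)$, $(26,18,14)$, $(14,22,26)$.
It is not a T-hedron or a mirror surface.
Nor is it a D-hedron, since every non-trivial half of a D-hedron is circular or has orthogonal vertices.
\end{remark}

\subsection{Two families of planar polygons}
If only the orthogonality is removed from the definition of a T-hedron, then the answer is shorter.

\begin{corollary}
\label{cor:Both}
Let both families of polygons of a non-degenerate quad-surface be planar, and let $u_i+v_j$ be its normals from Lemma \ref{lem:Planar}.
The surface is flexible if and only if it is a T-hedron, a mirror surface, or satisfies
\begin{equation}
\label{eqn:Both}
\|u_i+v_j\|^2=\mu+(-1)^i\alpha_j+(-1)^j\alpha'_i
\end{equation}
with constant $\mu$, $|\alpha_j|$ and $|\alpha'_i|$.
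\end{corollary}
\begin{proof}
A surface with \eqref{eqn:Both} is a mirror surface if $\alpha_j=0$, and a D-hedron with $g_{ij}=(-1)^i|\alpha_j|$ otherwise.

Conversely, we have $K_{i-1,j}K_{ij}=1$.
For a twisted D-hedron this gives $e_{i+1}=e_{i-1}$, hence $r_{i+1,j}=r_{i-1,j}$, and we have a mirror surface.
For a D-hedron it gives $g_{i+1,j}=g_{i-1,j}$.
If step (C) occurs, then $g_{ij}$ is independent of $i$ and $\mu_{ij}$ is independent of $j$, which gives a T-hedron.
If only (A) or only (B) occurs, then again $r_{i+1,j}=r_{i-1,j}$.
If both (A) and (B) occur, then $g_{i+1,j}=-g_{ij}$ everywhere, so that $K_{ij}=1$.
Moreover $|g_{ij}|$ is constant, and each step keeps or exchanges the two values of $\mu_{ij}$.
This is \eqref{eqn:Both}.
\end{proof}

\subsection{Deformations that preserve planarity}
\begin{theorem}
\label{thm:Stay}
A non-degenerate quad-surface has a non-trivial isometric deformation during which all profile polygons are planar if and only if it is a T-hedron or a mirror surface with respect to the profile polygons.
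\end{theorem}
\begin{proof}
Consider a half, now possibly trivial, and keep its face $N$ fixed.
Put $M=A-KN$.
The middle profile edge is orthogonal to $N$ and $M$.
Each of the other two has the initial direction $W=B\times M$ and is rotated by the quaternion
\[
q+NB=h_0+h,\qquad h_0=q-\langle N,B\rangle,\quad h=N\times B.
\]
Its new direction is
\[
W'=(h_0^2-\|h\|^2)W+2\langle h,W\rangle h+2h_0\,h\times W.
\]
With $J=\det(N,B,M)\ne0$ one has $h\times W=JB$, and one computes
\[
\langle N,W'\rangle=J(q^2-y),\qquad\langle M,W'\rangle=2J\bigl(q\langle B,M\rangle-y\langle N,M\rangle\bigr).
\]
Put $k=\langle N,M\rangle$ and $\omega=\langle B-KN,M\rangle=\frac12(K^2+w-x-y)$, see \eqref{eqn:Defect}.
The three edges stay coplanar if and only if the function
\begin{equation}
\label{eqn:Slope}
\frac{\langle M,W'\rangle}{2\langle N,W'\rangle}=\frac{\omega+k(K-\bar q)}{q-\bar q}=\frac{\omega+kK}q-\frac{ky}{q^2}+O(q^{-3})
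\end{equation}
is the same at both vertices.

Equality in the first order means $\omega_+=\omega_-$, that is, $[y]=[w]=K\beta$.
Since $[q]\to-\beta$, equality in the second order then means $\omega\beta=0$.
So the half is trivial or has orthogonal vertices.
Conversely, each of these conditions is sufficient.
In a trivial half $q_+=q_-$.
At an orthogonal vertex \eqref{eqn:FourBar} reads $(K+p)(K-\bar q)=(K+\bar p)(q-K)$, so that \eqref{eqn:Slope} equals $k(K+\bar p)/(2K+p+\bar p)$ at both vertices.

Thus the profile polygons of T-hedra and mirror surfaces stay planar.
Suppose, conversely, that they stay planar and that $\sigma$ is not a mirror surface with respect to them.
Then some row is non-trivial.
In its blocks $K\beta=[y]=\tK\beta\ne0$, so $\lambda_{ij}=1$ everywhere and the trajectory polygons are planar.
All vertices of non-trivial rows are orthogonal, and orthogonality passes through trivial rows.
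Hence $\sigma$ is a T-hedron.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Dix} A.~C. Dixon, On certain deformable frameworks, \emph{Messenger of Math.} 29 (1899), 1--21.
\bibitem{GLS} G. Grasegger, J. Legersk\'y, J. Schicho, On the classification of motions of paradoxically movable graphs, arXiv:2003.11416.
\bibitem{Hart} H. Hart, On certain conversions of motion, \emph{Messenger of Math.} 4 (1874), 82--88.
\bibitem{HHO} Z. He, K. Hayakawa, M. Ohsaki, Infinitely refinable generalization of quad-mesh rigid origami: from linear and equimodular couplings, \emph{J. Mech. Robot.} 18 (2026), 031004.
\bibitem{Izm} I. Izmestiev, Classification of flexible Kokotsakis polyhedra with quadrangular base, \emph{Int. Math. Res. Not.} 2017, no.~3, 715--808.
\bibitem{INSS} I. Izmestiev, G. Nawratil, S. Samareh Rad, K. Sharifmoghaddam, Rigidity and flexibility of discrete conjugate nets with flexible $3\times3$-subnets, arXiv:2606.15907.
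\bibitem{IRT} I. Izmestiev, A. Rasoulzadeh, J. Tervooren, Isometric deformations of discrete and smooth T-surfaces, \emph{Comput. Geom.} 122 (2024), 102104; arXiv:2302.08925.
\bibitem{Kok} A. Kokotsakis, \"Uber bewegliche Polyeder, \emph{Math. Ann.} 107 (1933), 627--647.
\bibitem{Naw1} G. Nawratil, From axial C-hedra to general P-nets, arXiv:2401.04649.
\bibitem{Naw2} G. Nawratil, Construction and deformation of P-hedra using control polylines, arXiv:2512.18869.
\bibitem{Naw3} G. Nawratil, Flexible discrete translational surfaces, arXiv:2609.39517.
\bibitem{NRKM} A. Nurmatov, F. Rist, J. Klein, D.~L. Michels, Generalized quasi-symmetric nets: a constructive approach to the equimodular elliptic type and to flexible $m\times n$ nets, arXiv:2611.02229.
\bibitem{PPS} O. Pirahmad, H. Pottmann, M. Skopenkov, Flexible polyhedral nets in isotropic geometry, arXiv:2504.15060.
\bibitem{SG} R. Sauer, H. Graf, \"Uber Fl\"achenverbiegung in Analogie zur Verknickung offener Facettenflache, \emph{Math. Ann.} 105 (1931), 499--535.
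\bibitem{SBH} W.~K. Schief, A.~I. Bobenko, T. Hoffmann, On the integrability of infinitesimal and finite deformations of polyhedral surfaces, in: \emph{Discrete Differential Geometry}, Oberwolfach Semin. 38, Birkh\"auser, 2008, 67--93.
\end{thebibliography}

\end{document}
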